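\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Distinguishing actions of symmetric groups]{An elementary proof of the classification of distinguishing actions of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grech and Kisielewicz determined the distinguishing number of every action of the symmetric group $S_n$. Their proof depends on the classification of finite simple groups and on computer calculations. We give a short proof that needs neither. Its main step turns an asymmetric graph on $n$ vertices into a subset with trivial stabilizer in a coset space of $S_n$. All exceptional actions are found by hand.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ acts faithfully on a finite set $X$. A \emph{$d$-labeling} is a map from $X$ to a set of $d$ labels, and it is \emph{distinguishing} if only the identity preserves it. The least $d$ for which such a labeling exists is the \emph{distinguishing number} $D(G,X)$. For $G\neq 1$ we have $D(G,X)=2$ exactly when $X$ contains a \emph{regular set}, that is, a subset with trivial setwise stabilizer. For a graph $\G$ one writes $D(\G)=D(Aut(\G),V(\G))$.

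The notion is due to Albertson and Collins \cite{AC} for graphs and to Tymoczko \cite{Ty} for actions, and both papers raise questions about $S_n$. Klav\v{z}ar, Wong and Zhu \cite{KWZ} treated graphs with group $S_n$ and small orbits. Seress, Wong and Zhu \cite{SWZ} found the set of values that $D(S_n,X)$ can take, and Ji \cite{Ji} described an action on $n+2$ points with value $n-1$. The value for each individual action was determined by Grech and Kisielewicz \cite{GK}. The purpose of this paper is to give a simpler proof of their theorem.

Put $[n]=\{1,\ldots,n\}$. Let $S_n$ act naturally on $[n]$, by the sign on $\{\pm1\}$, and on both coordinates of $[n]\times\{\pm1\}$. We call these three orbits and the one-point orbit \emph{standard}. Their point stabilizers are $S_{n-1}$, $A_n$, $A_{n-1}$ and $S_n$. An action is \emph{standard} if all its orbits are. As in \cite{GK}, the theorem is stated up to permutation isomorphism, so an action may be composed with an automorphism of $S_n$. This matters only for $n=6$.

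\begin{Theorem}[\cite{GK}]\label{main}
Let $S_n$, $n\geq 3$, act faithfully on $X$. If $D(S_n,X)\neq 2$, then one of the following holds.
\begin{enumerate}
\item The action is standard, so its orbits have sizes $1$, $2$, $n$ or $2n$. If $k$, $r$ and $s$ orbits have sizes $n$, $2n$ and $2$, respectively, then
$$D(S_n,X)=\begin{cases}
\lceil \sqrt[k]{n}\,\rceil & \text{if } r=s=0,\\
\lceil \sqrt[k+2r]{n-1}\,\rceil & \text{otherwise.}
\end{cases}$$
\item Apart from fixed points, the action is one of those in Table~\ref{t:1}, and $D(S_n,X)$ has the value shown there.
\end{enumerate}
\end{Theorem}

Table~\ref{t:1} appears in Section~\ref{s:small}. We show that the formula holds for every faithful standard action and that every row of the table has the stated value. The companion result on graphs follows in a few lines.

\begin{Theorem}[\cite{GK}]\label{graphs}
Let $Aut(\G)\cong S_n$, $n\geq 3$, and $D(\G)\neq 2$. Then either all nontrivial orbits have size $n$ and $D(\G)=\lceil\sqrt[k]{n}\,\rceil$, where $k$ is their number, or $\G$ is the Petersen graph or its complement, possibly with fixed vertices added.
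\end{Theorem}

The difficulty in Theorem~\ref{main} is to find a regular set in a nonstandard orbit. In \cite{GK} this is deduced from Seress's list of primitive groups without regular sets \cite{Se} and its extension to quasiprimitive groups by Devillers, Harper and Morgan \cite{DHM}. These results rest on the classification of finite simple groups and on computation. The case $n\leq 6$ is settled in \cite{GK} by a further search in GAP.

We write the regular sets down instead. The main construction takes a point $y$ together with its images under the transpositions that form the edges of an asymmetric graph. It handles all primitive point stabilizers of degree $n>8$ at once, with no estimate of their orders, and also the partitions into blocks of size at least three. From group theory we quote only a theorem of Jordan and textbook facts about $S_n$ for $n\leq 8$.

Section~\ref{s:lab} contains two lemmas on labelings and the facts we quote. The regular sets are constructed in Section~\ref{s:reg}. In Section~\ref{s:pr} we prove Theorem~\ref{main} for $n>6$, and in Section~\ref{s:small} we deal with $n\leq 6$ and with graphs.

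\section{Labelings and their stabilizers}\label{s:lab}

Throughout, $n\geq 3$, groups act on the right, and $D(X)=D(S_n,X)$. A regular set in an invariant subset of $X$ is regular in $X$. Call a subgroup $H\leq S_n$ \emph{good} if the coset space $S_n:H$ contains a regular set. Thus $D(X)=2$ whenever some point has a good stabilizer. Automorphisms of $S_n$ take good subgroups to good subgroups.

Our first lemma is a variant of \cite[Lemma~2.2]{DHM}.

\begin{Lemma}\label{cover}
Let $H\leq M\leq S_n$ and $f=|M:H|$.
\begin{enumerate}
\item[(a)] If $M$ is good, then so is $H$.
\item[(b)] If $f\geq 2$ and $S_n:M$ has an $(f+1)$-labeling whose stabilizer has order at most $2$, then $H$ is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
The natural map from $S_n:H$ to $S_n:M$ commutes with the action and has fibers of size $f$. For (a), take the preimage of a regular set.

For (b), let $\ell$ be the labeling, with labels $0,\ldots,f$. Form a set $S$ by choosing $\ell(z)$ points over each $z\in S_n:M$. The stabilizer of $S$ preserves $\ell$, so we are done unless $\ell$ has stabilizer $\{1,g\}$ with $g\neq1$. In that case $g$ moves some $z$, since $S_n$ has no normal subgroup of order $2$. Rename the labels so that $\ell(z)=\ell(zg)=1$. As $f\geq 2$, we can choose the point over $zg$ not to be the $g$-image of the point chosen over $z$.
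\end{proof}

\begin{Lemma}\label{glue}
Let an invariant set $Y\subseteq X$ have a $d$-labeling, $d\geq 2$, with stabilizer $K$.
\begin{enumerate}
\item[(a)] If $K$ is abelian and acts faithfully on $X\setminus Y$, then $D(X)\leq d$.
\item[(b)] If $K$ is generated by a transposition, then $D(X)\leq d+1$. If moreover $X\setminus Y$ contains a nontrivial orbit, then $D(X)\leq d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) In each $K$-orbit in $X\setminus Y$, give one point the first label and the other points the second. An element of an abelian group that fixes a point of an orbit fixes the whole orbit.

(b) The conjugates of a transposition generate $S_n$, so it moves a point in every nontrivial orbit. Giving a new label to a moved point proves the first claim, and (a) gives the second.
\end{proof}

Lower bounds will come from counting. A distinguishing labeling has $n!$ distinct images, all with the same label frequencies on each orbit. When orbits of size $2$ are present we use instead its $n!/2$ images under $A_n$, which agree on those orbits.

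We quote the following classical facts. Subgroups are given up to conjugacy.

\begin{enumerate}
\item[(F1)] Let $n\geq 6$ and let $H\leq S_n$ be primitive, with $A_n\not\leq H$. If some nonidentity element of $H$ moves at most four points, then $H$ is $PSL(2,5)$ or $PGL(2,5)$ with $n=6$, $GL(3,2)$ with $n=7$, or $AGL(3,2)$ with $n=8$.
\item[(F2)] The transitive subgroups of $S_4$ are $S_4$, $A_4$, $D_8$, $C_4$ and the Klein group $K_4$. Those of $S_5$, other than $S_5$ and $A_5$, lie in $AGL(1,5)$.
\item[(F3)] There is an isomorphism $S_5\cong PGL(2,5)$. It takes $A_5$ to $PSL(2,5)$, and $AGL(1,5)$ to the stabilizer of a point of the projective line $L=\mathbb F_5\cup\{\infty\}$.
\item[(F4)] An outer automorphism $\psi$ of $S_6$ interchanges $S_5$ with $PGL(2,5)$, $A_5$ with $PSL(2,5)$, and $S_2\times S_4$ with $S_2\wr S_3$.
\item[(F5)] We have $AGL(3,2)<A_8\cong GL(4,2)$. The two $A_8$-orbits on $S_8:AGL(3,2)$ are equivalent to the nonzero vectors and the nonzero linear forms of $\mathbb F_2^4$.
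\item[(F6)] Every graph on five vertices has a nonidentity automorphism.
\end{enumerate}

Fact (F1) is Jordan's elementary theorem that $n\leq 8$ under these hypotheses \cite[Section~3.3]{DM}, combined with the list of primitive groups of degree at most $8$; the groups are also tabulated in \cite{MP}. For (F2)--(F5) see \cite{DM,At}, and for (F6) see \cite{ER}.

\section{Regular sets in transitive actions}\label{s:reg}

We identify the transposition $(i\,j)$ with the edge $ij$ on the vertex set $[n]$. For $c\in\{4,5\}$ and $n\geq c+2$, let $T_c$ be the path $1,2,\ldots,n$ with the extra edge $\{2,c\}$. It consists of a cycle with paths of different lengths attached at two adjacent vertices. Hence it is \emph{asymmetric}: its only automorphism is the identity.

In any action of $S_n$, call two distinct points \emph{adjacent} if a transposition interchanges them. The group preserves adjacency, because the transpositions form a conjugacy class. The next lemma is our main tool. Asymmetric graphs of transpositions are used in a related way to construct Cayley graphs of $S_n$ with no extra automorphisms \cite[Section~3.10]{GR}.

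\begin{Lemma}\label{star}
Let $y$ be a point in an action of $S_n$, and let $T$ be the edge set of an asymmetric graph on $[n]$. Suppose that for every $t\in T$:
\begin{enumerate}
\item[(a)] $yt\neq y$, and $yt\neq yu$ for every transposition $u\neq t$;
\item[(b)] there is $t'\in T\setminus\{t\}$ such that $yt'$ is not adjacent to $yt$.
\end{enumerate}
Then $S=\{y\}\cup\{yt:t\in T\}$ is a regular set.
\end{Lemma}

\begin{proof}
Let $g$ preserve $S$. Since $y$ is the only point of $S$ adjacent to all the others, $yg=y$. So for $t\in T$ we have $y(g^{-1}tg)=(yt)g\in S\setminus\{y\}$, and (a) gives $g^{-1}tg\in T$. Thus $g$ is an automorphism of the graph, and $g=1$.
\end{proof}

\begin{Lemma}\label{mindeg}
If $n\geq 6$ and every nonidentity element of $H$ moves at least five points of $[n]$, then $H$ is good.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{star} to $T=T_4$ and a point $y$ with stabilizer $H$. Condition (a) holds because $t$ and $tu$ move at most four points. For (b), let $t'$ be another edge of $T$ meeting $t$. If $ytu=yt'$ for a transposition $u$, then $h=tut'\in H$ is odd and moves at most five points, hence exactly five. So $h$ has cycle type $(3,2)$, and $h^3\in H$ is a transposition, a contradiction.
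\end{proof}

\begin{Lemma}\label{part}
If $n=ab\geq 8$ with $a,b\geq 2$, then $S_b\wr S_a$ is good.
\end{Lemma}

\begin{proof}
The action in question is on the partitions of $[n]$ into $a$ blocks of size $b$. Note that a transposition changes at most two blocks.

Suppose that $b\geq 3$. Let $y$ be the partition into residue classes modulo $a$, and take $T=T_4$ if $a\geq 3$ and $T=T_5$ if $a=2$. Each $t\in T$ joins two different blocks of $y$. Its two points are the only ones separated in $yt$ from all their former block-mates, which gives condition (a) of Lemma~\ref{star}. We check (b). If $a\geq 3$, let $t$ join the blocks $A$ and $B$, and choose $t'\in T$ meeting a third block $C$. None of the blocks $At$, $Bt$, $C$ of $yt$ is a block of $yt'$, so these partitions are not adjacent. If $a=2$, choose $t'\in T$ disjoint from $t$. The blocks of $yt$ meet those of $yt'$ in $2$ or $b-2\geq 2$ points, whereas for adjacent partitions some intersection is a single point.

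Now let $b=2$, so that the partitions are perfect matchings. Take
$$P=\{12,34,\ldots,(n-1)n\},\qquad Q=\{23,45,\ldots,n1\}.$$
Obtain $P'$ from $P$ by replacing $12,34$ with $13,24$, and obtain $P''$ from $P$ by replacing $12,56$ with $15,26$. Among these four matchings the only adjacent pairs are $P,P'$ and $P,P''$. So an element $g$ preserving $\{P,P',P'',Q\}$ fixes $P$ and $Q$, and is an automorphism of the $n$-cycle $P\cup Q$. It preserves $12$, the only edge of $P$ in neither $P'$ nor $P''$. It also preserves $\{34,56\}$, the set of edges of $P$ in exactly one of them. The reflection preserving $12$ sends $34$ to $(n-1)n$, so $g=1$.
\end{proof}

For $k<n/2$, part (b) of the next lemma is a result of Albertson and Boutin on Kneser graphs \cite{AB}. The argument for (a) follows \cite{DHM}.

\begin{Lemma}\label{intr}
\begin{enumerate}
\item[(a)] If $H\leq S_{n-1}$ and $A_{n-1}\not\leq H$, then $H$ is good.
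\item[(b)] If $n\geq 6$ and $2\leq k\leq n-2$, then $S_k\times S_{n-k}$ is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Here $n\geq 4$. The kernel of $S_{n-1}$ acting on the cosets of $H$ is trivial, or is $K_4$ with $n=5$. In both cases $|S_{n-1}:H|\geq n-2$. Since $[n]$ has an $(n-1)$-labeling with stabilizer of order $2$, Lemma~\ref{cover}(b) applies.

(b) We need a family of $k$-subsets of $[n]$ with trivial stabilizer. By passing to complements we may assume that $k\leq n/2$. For $n=6$ take $T_4$ or $\{123,124,135,256\}$. In the latter family the points $1,2$ have degree $3$, the points $3,5$ have degree $2$, and the points $4,6$ have degree $1$. Only $256$ meets all three pairs, so every point is fixed.

For $n\geq 7$ we have $k\leq n-3$, so by induction there is such a family on $[n-1]$. We may assume that it covers $[n-1]$. Indeed, if it misses a point, we replace it by the family of all the other $k$-subsets of $[n-1]$, which includes every $k$-subset through that point. Regarded as a family on $[n]$, it misses only $n$. Its stabilizer therefore fixes $n$ and is trivial.
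\end{proof}

\section{Proof of the main result for $n>6$}\label{s:pr}

The case $n>6$ of Theorem~\ref{main} is immediate from the two steps below. We state them so that they also serve for smaller $n$.
\smallskip

\emph{Step 1. Let $n\geq 6$ and let $H$ be a point stabilizer in a nonstandard orbit. Then $H$ is good, unless $n=6$ and $H$ is $PSL(2,5)$, $PGL(2,5)$ or a subgroup of $S_3\wr S_2$.}

We use Lemma~\ref{cover}(a) freely. If $H$ is intransitive on $[n]$, apply Lemma~\ref{intr}. If $H$ is transitive and imprimitive, apply Lemma~\ref{part} when $n\geq 8$; for $n=6$ the group $S_2\wr S_3$ is good by (F4) and Lemma~\ref{intr}(b). If $H$ is primitive, then Lemma~\ref{mindeg} and (F1) leave only $AGL(3,2)$ and $GL(3,2)$ to consider.

Identify $S_8:AGL(3,2)$ with the vectors and forms in (F5). Take the basis vectors $e_1,e_2,e_3,e_4$ and the forms $x_1$, $x_1+x_2$, $x_1+x_2+x_3$. Odd permutations interchange the two $A_8$-orbits, so they cannot preserve a set with four points in one and three in the other. An even permutation preserving this set permutes the basis. It fixes each of the three forms, since they have different numbers of terms, so it is the identity. Thus $AGL(3,2)$ is good. Finally, $S_7$ is transitive on $S_8:AGL(3,2)$ with point stabilizer $GL(3,2)$, so the same set shows that $GL(3,2)$ is good.
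\smallskip

\emph{Step 2. For $n\geq 3$, the formula in Theorem~\ref{main} holds for every faithful standard action.}

This step streamlines the arguments of \cite{KWZ,GK}. Put $m=k+2r$, so that $m\geq 1$. Given a labeling by $1,\ldots,d$, let $w(i)\in[d]^m$ list the labels of the $m$ points lying over $i\in[n]$. These words can be prescribed arbitrarily. If $r=s=0$, a permutation preserves the labeling exactly when it preserves $w$. So the labeling is distinguishing exactly when $w$ is injective, which is possible if and only if $d^k\geq n$.

Let $r+s>0$. An even permutation still preserves the labeling exactly when it preserves $w$. Hence all nonidentity even permutations are excluded if and only if $w$ takes at least $n-1$ values, and this requires $d^m\geq n-1$. Assuming this inequality, we exclude the odd permutations as well. If $s>0$, label the two points of an orbit $\{\pm1\}$ differently. If $r>0$, fix an orbit $[n]\times\{\pm1\}$. Odd permutations interchange its two halves, so it suffices to give the halves different label sums. Choose $n-1$ distinct words, including a word $u$ with equal entries for these two halves and a word $v$ with unequal entries. Let the last word be $u$ or $v$. At most one of the two choices makes the sums equal.
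\hfill$\Box$

\section{Small degrees and graphs with $D>2$}\label{s:small}

Let $\mathcal P_n$ be the set of $2$-subsets of $[n]$, and $\mathcal B_n$ the set of partitions of $[n]$ into two equal blocks. Let $\mathcal C$ be the set of $4$-cycles of $S_4$ under conjugation, with point stabilizer $C_4$. A superscript $\psi$ means that an action of $S_6$ is composed with $\psi$.

\begin{table}[ht]
\caption{The exceptional actions. Any number of fixed points may be added.}\label{t:1}
\begin{tabular}{|c|c|l|c|}
\hline
Row & $n$ & Nontrivial orbits & $D$\\ \hline
1 & 4 & $\mathcal C$ & 3\\
2 & 4 & $\mathcal P_4$ & 3\\
3 & 4 & $[4]$ and $\mathcal B_4$ & 3\\
4 & 5 & $L$ & 4\\
5 & 5 & $L$ and $s>0$ copies of $\{\pm1\}$ & 3\\
6 & 5 & $\mathcal P_5$ & 3\\
7 & 6 & $\mathcal B_6$ and $s\geq 0$ copies of $\{\pm1\}$ & 3\\
8 & 6 & $[6]$, $[6]^\psi$ and $s\geq 0$ copies of $\{\pm1\}$ & 3\\ \hline
\end{tabular}
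\end{table}

This is Table~1 of \cite{GK}, written in terms of orbits. The text of \cite{GK} describes row~3 as having orbits of sizes $4$ and $6$. The correct sizes are $4$ and $3$, as the proof below shows.

\begin{proof}[Proof of Theorem~\ref{main} for $n\leq 6$]
For $n=3$ every orbit is standard, and Step~2 applies. Next consider the sets
$$\begin{array}{ll}
\{(1\,2\,3\,4),(1\,2\,4\,3)\}\subseteq\mathcal C,\qquad & \{12,13\}\subseteq\mathcal P_4,\\[2pt]
\{4,\ 12|34\}\subseteq[4]\cup\mathcal B_4, & \{12,13,14,45\}\subseteq\mathcal P_5.
\end{array}$$
Their stabilizers are generated by $(3\,4)$, $(2\,3)$, $(1\,2)$ and $(2\,3)$, respectively. By Lemma~\ref{glue}(b), these four actions have $D\leq 3$, and adding any nontrivial orbit gives $D=2$. None of them contains a regular set, by $\binom63<24$, $3\binom42<24$ and (F6). This establishes rows 1, 2, 3 and~6.

By Lemma~\ref{cover}(b), the proper subgroups of $S_2\times S_{n-2}$ are good for $n=4,5$. Together with Lemma~\ref{intr}(a), this shows that for these $n$ the only nonstandard orbit whose stabilizer is intransitive on $[n]$ and not good is $\mathcal P_n$.

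From now on assume that $D(X)>2$, that $X$ is not standard up to an automorphism of $S_n$, and that $X$ contains none of the four actions above.
\smallskip

\emph{The case $n=4$.} By (F2) and our assumptions, every nonstandard orbit has stabilizer $D_8$ or $K_4$. These orbits are not faithful, since $K_4$ acts trivially on them, so the standard part of $X$ has $k+2r\geq 1$. By Step~2, $k+2r\geq 2$ would give a regular set. Hence $[4]$ is an orbit. Now an orbit with stabilizer $D_8$ is $\mathcal B_4$, which gives the excluded action $[4]\cup\mathcal B_4$. A point with stabilizer $K_4$ forms a regular set with any point of $[4]$. So there are no further exceptions.
\smallskip

\emph{The case $n=5$.} Label $L$ with the classes $\{0,\infty\}$, $\{1,2\}$, $\{3,4\}$. Of the maps $x\mapsto ax$ and $x\mapsto a/x$, only the identity and $x\mapsto 2/x$ preserve this labeling. The latter has nonsquare determinant, so it is an odd involution of $S_5$, that is, a transposition. By Lemma~\ref{cover}(b), all proper subgroups of $AGL(1,5)$ are good. Thus $L$ is an orbit of $X$, and every orbit is $L$ or standard, by (F2).

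Lemma~\ref{glue}(b) gives the upper bounds in rows 4 and~5. The lower bounds hold because six points have at most $90<120$ labelings with given frequencies of three labels, and at most $20<60$ with two labels.

It remains to exclude a second faithful orbit. A distinguishing $4$-labeling of $L$, with labels written as pairs of bits, gives a distinguishing $2$-labeling of two copies of $L$. The orbit $[5]\times\{\pm1\}$ contains a regular set by Step~2. For the orbit $[5]$, note that the stabilizer of $\{0,1,\infty\}\subseteq L$ has order $6$ and is generated by $x\mapsto 1/x$ and $x\mapsto 1-x$, which lie in $PSL(2,5)$. As a subgroup of order $6$ in $A_5$, it is $\langle(1\,2\,3),(1\,2)(4\,5)\rangle$ after renumbering. No nonidentity element of this group preserves $\{1,4\}$, so $L\cup[5]$ contains a regular set.
\smallskip

\emph{The case $n=6$.} Consider the subset
$$S=\{123|456,\ 124|356,\ 135|246,\ 146|235\}$$
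of $\mathcal B_6$. The only pair lying in none of the eight blocks is $34$, and the only pairs lying in three of them are $35$ and $46$. So the stabilizer of $S$ lies in the abelian group $\langle(1\,2),(3\,4)(5\,6)\rangle$. No nonidentity element of this group preserves $\{123|456,\ 135|246\}$. Splitting $S$ accordingly gives a distinguishing $3$-labeling of $\mathcal B_6$. Since $\binom{10}{5}<360$, row~7 follows. By Lemma~\ref{cover}(b), the proper subgroups of $S_3\wr S_2$ are good. If $\mathcal B_6$ is an orbit of $X$, then by Lemma~\ref{glue}(a) there is no other faithful orbit, and we are in row~7.

Otherwise, by Step~1 and (F4), every faithful orbit is standard or is a standard orbit composed with $\psi$, and both kinds occur. Suppose that the orbits of one kind, say the standard ones, have $k+2r\geq 2$. Then $X$ contains two copies of $[6]$, or the two halves of $[6]\times\{\pm1\}$. Choose $\{1,2,3,4\}$ in one and $\{1,2,5\}$ in the other. The stabilizer of this set lies in $\langle(1\,2),(3\,4)\rangle$, and Lemma~\ref{glue}(a) gives $D(X)=2$. Hence the faithful orbits are just $[6]$ and $[6]^\psi$, as in row~8.

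In row~8, the labeling of $[6]$ with classes $12$, $34$, $56$ has an abelian stabilizer, so $D\leq 3$ by Lemma~\ref{glue}(a). Suppose that $A\subseteq[6]$ and $B\subseteq[6]^\psi$ have trivial common stabilizer in $A_6$. Then $\binom6{|A|}\binom6{|B|}\geq 360$, which forces $|A|=|B|=3$. The stabilizer $K$ of $A$ in $A_6$ has order $18$. The images of $B$ under $K$ are $18$ triples, none fixed by a nonidentity element of $K$. But an involution of $K$ acts on $[6]^\psi$ as a double transposition, and so fixes $4$ of the $20$ triples. This contradiction gives $D=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Apply Theorem~\ref{main} to the vertex set. A permutation that preserves every $S_n$-orbit on unordered pairs of vertices is an automorphism of $\G$.

Suppose that the action is standard with $r+s>0$. Then $n\geq 4$, as $D(\G)>2$. The map reversing all signs agrees on any two vertices with some transposition, so it is an automorphism. It is central and nontrivial, which is impossible in $S_n$. In rows 1 and~2, inversion and complementation give such a central automorphism, since the only orbits on pairs of the six points have sizes $3$ and $12$.

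In rows 3, 4, 5, 7 and~8, let $Y$ be the first orbit listed. The group $S_n$ is $2$-transitive on $Y$, and the stabilizer of each vertex outside $Y$ is transitive on $Y$. Hence $Aut(\G)$ contains $Sym(Y)$ acting trivially outside $Y$, which is not true of these actions. In row~6 the same objection excludes the empty and the complete graph on $\mathcal P_5$. The only other invariant graphs on $\mathcal P_5$ are the Petersen graph and its complement.
\end{proof}

\end{document}
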